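\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lie}{\operatorname{Lie}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}

\title[Perfectoid covers without uniformisation]{Perfectoid covers of abelian varieties without uniformisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

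\begin{abstract}
We give a short proof that the $[p]$-multiplication tower of an abeloid variety, over an algebraically closed non-archimedean field of residue characteristic $p$, has a perfectoid tilde-limit. The proof uses neither semi-stable reduction nor Raynaud uniformisation. We extract approximate $p$-th roots near the identity, and carry them to the rest of the group by translating and averaging.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a complete algebraically closed non-archimedean field $K$ whose residue field has characteristic $p$. An abeloid variety over $K$ is a connected smooth proper commutative rigid group; the basic examples are the analytifications of abelian varieties. Every such group $A$ sits at the bottom of a tower
\[\cdots\xrightarrow{[p]}A\xrightarrow{[p]}A\xrightarrow{[p]}A.\]
The purpose of this note is to give a short proof of the following theorem of Blakestad, Gvirtz, Heuer, Shchedrina, Shimizu, Wear and Yao \cite[Theorem~1]{BGH}.

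\begin{mainthm}\label{thm:main}
For every abeloid variety $A$ over $K$, this tower has a perfectoid tilde-limit $A_\infty\sim\varprojlim_{[p]}A$. It is unique up to a unique isomorphism compatible with the projections.
\end{mainthm}

The case of good reduction is due to Pilloni and Stroh \cite[Lemme~A.16]{PS}, who use that $[p]$ factors through Frobenius modulo $p$. All proofs of the general case that we know of reduce to that one by means of the uniformisation $A=E/M$. Here $E$ is an extension of an abeloid variety $B$ of good reduction by a torus $T$, and $M$ is a lattice. For abeloid varieties, the existence of this presentation is a deep theorem of L\"utkebohmert \cite[Theorem~7.6.4]{Lut}. Starting from it, the proof in \cite{BGH} constructs limits for $T$, $B$ and $E$, chooses $p$-power roots of $M$, splits the tower of $A$ into two partial towers, and reassembles their limits. Wear \cite{Wear} gives a second proof, under a condition on the value group, using formal models built from the uniformisation. The more general results for abelian varieties of Bellovin, Cai and Howe \cite{BCH}, and of He in the appendix to their paper, also pass through it.

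Our proof needs no structure theory. All it uses about $A$ is that it is a quasi-compact smooth commutative group on which $[p]$ is finite and surjective. We have to show that, over a small affinoid $U\subseteq A$, every function $f$ of norm at most $1$ on a layer of the tower is close to a $p$-th power further up. In characteristic $p$ this follows at once from $d[p]=0$. In characteristic $0$ there are three steps:
\begin{enumerate}
\item Prove the claim over an affinoid open subgroup of $A$, using $d[p]=p$.
\item Translate this subgroup by the points $x$ of an auxiliary perfectoid cover of $U$. This gives an approximate $p$-th root $g(x,y)$ of $f(y)$, defined when $x$ and $y$ have nearby images in $U$.
\item Remove the variable $x$ by averaging.
\end{enumerate}
Besides classical rigid geometry and the formalism of tilde-limits, these steps use one general theorem, almost purity, which \cite{BGH} needs only for its applications. We do not recover the supplementary description of $A_\infty$ in terms of $E$ and $M$ given in \cite[\S4]{BGH}.

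The conclusion of step (1) is known from the theory of $p$-divisible groups \cite{SW,Fargues,BCH}; we give a direct proof. Step (2) is an observation of Bellovin, Cai and Howe \cite[\S1.2]{BCH}, who describe the resulting statement about a neighbourhood of the diagonal as a priori weaker than perfectoidness. The new point is step (3), which closes that gap. Its tools have well-known ancestors. The average is a normalised trace in the style of Tate \cite{Tate}, and we use the argument of Kedlaya and Liu \cite[\S3.3]{KL} for invariants under a finite group. Differentials and normalised traces also appear in He's work on pointwise perfectoidness \cite{He}.

In \S2 we collect standard facts on towers of affinoids. Step (1) is carried out in \S3. Step (3), which has nothing to do with groups, is \S4. In \S5 we join the two by step (2) and prove Theorem~\ref{thm:main}.

The method applies to any tower of isogenies in characteristic $0$. As an application, in \S6 we extend the perfectoidness criterion of \cite{BCH} from abelian to abeloid varieties, a case left open there. An appendix checks, again without uniformisation, that $[p]$ is finite in characteristic $p$.

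\section*{Notation}

We write $\O_K$ for the ring of integers of $K$. Rigid spaces are regarded as adic spaces locally of finite type over $\Spa(K,\O_K)$, and we often describe maps between reduced rigid spaces on $K$-points. For a reduced affinoid rigid space $X$ we put $\|f\|=\sup_{x\in X(K)}|f(x)|$, so that $\O^+(X)$ is the unit ball of $\O(X)$. Congruences modulo $p$ between functions are taken in $\O^+$.

We denote by $\B^d(\epsilon)$ the closed polydisc of radius $\epsilon\in|K^\times|$ about $0$, and by $\T^d$ the affinoid torus $|T_1|=\dots=|T_d|=1$.

\section{Tilde-limits of affinoid towers}

\subsection{Tilde-limits}

Let $(X_n)$ be an inverse sequence of adic spaces with quasi-compact and quasi-separated transition maps. An adic space $X$ with compatible maps to the $X_n$ is a \textbf{tilde-limit}, written $X\sim\varprojlim X_n$, if two conditions hold. First, $|X|\to\varprojlim|X_n|$ is a homeomorphism. Second, $X$ is covered by affinoid opens $V$ such that the functions pulled back from affinoid opens of the $X_n$ containing the image of $V$ are dense in $\O(V)$.

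Tilde-limits are compatible with restriction to open subspaces of $X_0$ \cite[Proposition~2.4.3]{SW}. A perfectoid tilde-limit represents the functor $\varprojlim X_n(-)$ on perfectoid spaces, and is therefore unique \cite[Proposition~2.4.5]{SW}.

\begin{definition}\label{def:tower}
An \textbf{affinoid tower} is an inverse sequence $(X_n)_{n\geq0}$ of reduced affinoid rigid spaces with finite surjective transition maps. It is \textbf{\'etale} if these maps are \'etale. Pullback preserves norms, and we omit it from the notation. The tower is \textbf{perfectoid} if there is a constant $\theta<1$ with the following property: for all $m$ and all $f\in\O^+(X_m)$, there are $n\geq m$ and $g\in\O^+(X_n)$ with $\|f-g^p\|\leq\theta$.
\end{definition}

In characteristic $0$ one can then always take $\theta=|p|$. Indeed, choose $\varpi\in K$ with $\theta<|\varpi|^p<1$. Applying the condition finitely many times gives
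$f\equiv\sum_j\varpi^{pj}g_j^p\equiv(\sum_j\varpi^jg_j)^p \bmod p$.

\begin{lemma}\label{lem:glue}
Let $\cdots\to A_1\to A_0$ be finite surjective maps of reduced rigid spaces. If $A_0$ is covered by affinoid opens whose preimages form perfectoid towers, then $(A_n)$ has a unique perfectoid tilde-limit.
\end{lemma}

\begin{proof}
For an affinoid tower $(X_n)$, let $R$ be the completion of $\varinjlim\O(X_n)$. Its norm is power-multiplicative, so $R^\circ$ is the unit ball, which is the completion of $\varinjlim\O^+(X_n)$. Definition~\ref{def:tower} says that Frobenius is surjective on $R^\circ/\varpi$ for some pseudo-uniformiser $\varpi$ dividing $p$. It thus says exactly that $R$ is a perfectoid $K$-algebra. We have $\Spa(R,R^\circ)\sim\varprojlim X_n$ by \cite[Proposition~2.4.2]{SW}. By restriction and uniqueness, the perfectoid spaces so obtained over the members of the cover are canonically isomorphic over the overlaps, and they glue.
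\end{proof}

\subsection{Affinoids}

We need three classical facts.

\begin{proposition}[Grauert--Remmert; {\cite[\S6.4.3]{BGR}, \cite[\S1]{BLR}}]\label{prop:GR}
Let $X$ be a reduced affinoid. Then $\Spf\O^+(X)$ is the unique affine formal model of $X$ which is flat, topologically of finite presentation over $\O_K$, and has reduced special fibre.
\end{proposition}

The residue field is algebraically closed, so a product of reduced special fibres is reduced. Hence
\begin{equation}\label{eq:product}
\O^+(X\times Y)=\O^+(X)\,\widehat\otimes_{\O_K}\,\O^+(Y)
\end{equation}
for reduced affinoids $X$ and $Y$. Since Frobenius is additive modulo $p$, it follows that the product $(X_n\times Y_n)$ of two perfectoid towers is perfectoid.

\begin{lemma}[Cartier]\label{lem:cartier}
If $\operatorname{char}K=0$, let $B$ be a smooth $\O_K/p$-algebra. If $\operatorname{char}K=p$, let $B$ be the ring of functions on a smooth affinoid. Then every $b\in B$ with $db=0$ is a $p$-th power.
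\end{lemma}

\begin{proof}
In local \'etale coordinates $t_i$, the structure sheaf is free over that of the Frobenius twist, with basis the monomials $t^\alpha$ for $0\leq\alpha_i<p$. So the kernel of $d$ is the structure sheaf of the twist (cf.\ \cite[Theorem~7.2]{Katz}). Thus $b=\sum c_jb_j^p$ with $b_j\in B$ and scalars $c_j$, and every scalar is a $p$-th power.
\end{proof}

\begin{lemma}\label{lem:tube}
Let $X$ be affinoid. Every open neighbourhood of $X\times\{0\}$ in $X\times\B^d(r)$ contains $X\times\B^d(\epsilon)$ for some $\epsilon$.
\end{lemma}

\begin{proof}
Let $w_i$ be the coordinates of the polydisc. The complement of the neighbourhood is quasi-compact, so it is covered by finitely many of the open sets $\{|w_i|\geq\delta\}$ with $\delta\in|K^\times|$.
\end{proof}

\subsection{Almost purity}

From here until the end of \S4, we assume that $\operatorname{char}K=0$. We use the almost purity theorem in the following form.

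\begin{proposition}\label{prop:purity}
Let $(X_n)$ be an \'etale perfectoid tower, let $V\to X_0$ be a composite of rational embeddings and finite \'etale maps, and put $V_n=V\times_{X_0}X_n$.
\begin{enumerate}
\item The tower $(V_n)$ is perfectoid.
\item Suppose that $V\to X_0$ is finite \'etale and surjective, and let $C>1$. Then for all large $n$ there is $e\in\O(V_n)$ with $\|e\|\leq C$ and $\Tr_{V_n/X_n}(e)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is \cite[Lemma~4.5]{Hodge}. In (2) we may assume that the degree is a constant $N\geq1$. Let $R$ and $S$ be the completed rings of functions of the two towers. By the same lemma, $S=R\otimes_{\O(X_0)}\O(V)$, and $S^\circ$ is almost finite \'etale over $R^\circ$ by \cite[Theorem~7.9]{perfectoid}. So for $\lambda\in K$ with $0<|\lambda|<1$, the product of $\lambda$ with the diagonal idempotent of $S\otimes_RS$ has the form $\sum a_i\otimes b_i$ with $a_i,b_i\in S^\circ$. Then $\lambda=\sum\Tr(a_i)b_i$, and applying the norm map of $S/R$ shows that $\lambda^N$ lies in the ideal $\Tr(S^\circ)$ of $R^\circ$. For $|\lambda|$ close to $1$, this gives an element of $S$ of trace $1$ and of norm at most $C$. Approximate it by an element of some $\O(V_n)$, and divide the latter by its trace.
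\end{proof}

We call an affinoid $U$ \textbf{small} if it has a map $t\colon U\to\T^d$ which is a composite of rational embeddings and finite \'etale maps. We always fix such a map. Every smooth rigid space is covered by small affinoids \cite[Lemma~5.2]{Hodge}. For $V$ finite \'etale over $U$, put
\[V^{(l)}=\{(v,z)\in V\times\T^d : z^{p^l}=t(v)\}.\]
This is a $\mu_{p^l}^d$-torsor over $V$. The tower of $p$-th power maps on $\T^d$ is visibly perfectoid, so $(V^{(l)})_{l\geq0}$ is perfectoid by Proposition~\ref{prop:purity}(1).

\section{Perfectoid tilde-limits of affinoid subgroups}

Let $A$ be an abeloid variety of dimension $d$. The sheaf $\Omega^1_A$ has a basis of invariant forms, on which $[p]^*$ is multiplication by $p$. So $[p]$ is \'etale. It is finite because it is also proper, and it is surjective because $A$ is connected.

The group $A$ has affinoid open subgroups. Indeed, in coordinates at $0$, addition and inversion are given by convergent series $X+Y+\cdots$ and $-X+\cdots$, and these preserve every sufficiently small polydisc. In this section we show that the tower of $A$ is perfectoid over such a subgroup. The use of its preimages and their formal models follows Fargues \cite{Fargues}.

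\begin{lemma}\label{lem:forms}
For an affinoid open subgroup $H\subseteq A$, put $\mathfrak H=\Spf\O^+(H)$.
\begin{enumerate}
\item $\mathfrak H$ is a smooth formal group scheme over $\O_K$.
\item For every $\omega\in\Omega^1(A)$ there is an integer $c$, independent of $H$, such that $p^c\omega|_H\in\Omega^1(\mathfrak H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:product}, the group law extends to $\mathfrak H$. The special fibre is a reduced group scheme of finite type over an algebraically closed field, hence smooth. As $\mathfrak H$ is flat and topologically of finite presentation, this proves (1). In particular $\Omega^1(\mathfrak H)$ is a free module.

For (2), cover $A$ by finitely many affinoids $V$. Choose $c$ such that, on each $V$, the form $p^c\omega$ is a finite sum of forms $a\,db$ with $a,b\in\O^+(V)$.

Let $\mathfrak X$ be a connected component of $\mathfrak H$, with generic fibre $X$. Its special fibre is integral, so the norm on $\O(X)$ is multiplicative and defines a point $\xi\in X$. Some $V$ contains $\xi$, and hence contains a rational neighbourhood $\{|f_1|,\dots,|f_r|\leq|f_0|\neq0\}$ of $\xi$ in $X$. After scaling we have $\|f_0\|=1$, and then $\|f_i\|\leq1$ for all $i$. So $V$ contains $X'=\{|f_0|=1\}$, which is the generic fibre of a dense affine open $\mathfrak X'\subseteq\mathfrak X$. Since $\O^+(X')=\O(\mathfrak X')$, the form $p^c\omega$ is integral on $\mathfrak X'$. Its coefficients in a basis of $\Omega^1(\mathfrak H)$ therefore have absolute value at most $1$ at $\xi$. This means that they have norm at most $1$ on $X$.
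\end{proof}

\begin{proposition}\label{prop:local}
Let $G\subseteq A$ be an affinoid open subgroup. Then the groups $G_n=[p^n]^{-1}(G)$ form a perfectoid tower.
\end{proposition}

\begin{proof}
Each $G_n$ is an affinoid open subgroup, as $[p]$ is finite. By Lemma~\ref{lem:forms}, we can choose a basis $\omega_1,\dots,\omega_d$ of invariant forms on $A$ which are integral on all of the models $\mathfrak G_n$. Let $f\in\O^+(G_m)$ and write $df=\sum a_i\omega_i$ with $a_i\in\O(G_m)$. Then
\[d([p^n]^*f)=\sum_i [p^n]^*(p^na_i)\,\omega_i,\]
and this lies in $p\,\Omega^1(\mathfrak G_{m+n})$ as soon as $\|p^na_i\|\leq|p|$ for all $i$. By Lemma~\ref{lem:cartier}, $[p^n]^*f$ is then a $p$-th power in the smooth $\O_K/p$-algebra $\O^+(G_{m+n})/p$.
\end{proof}

\begin{remark}
The quasi-compactness of $A$ is essential in Lemma~\ref{lem:forms}(2). For the additive group, the $G_n$ are discs of growing radius. The invariant form is unbounded on their models, and the tower is not perfectoid.
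\end{remark}

\section{Descent from a neighbourhood of the diagonal}

In this section $U$ is any small affinoid, with chart $t\colon U\to\T^d$. We will average approximate $p$-th roots. A $p$-th root modulo $p$ is determined only up to an error of size $|p|^{1/p}$, so we need an averaging operator of norm less than $|p|^{-1/p}$. The following lemma provides one. The point is that its bound does not depend on $q$.

\begin{lemma}\label{lem:average}
Let $\rho\in|K^\times|$ with $|p|\leq\rho<1$, let $q$ be a power of $p$, and let
\[D_q=\{\zeta\in\T^d: |\zeta_i^q-1|\leq\rho\text{ for all }i\}.\]
Then every $\phi\in\O(D_q)$ satisfies
$\bigl|q^{-d}\sum_{\zeta\in\mu_q^d}\phi(\zeta)\bigr|\leq\rho^{-d}\|\phi\|$.
\end{lemma}

\begin{proof}
We use the congruence $(T-1)^q\equiv T^q-1\bmod p$ twice. First, it shows that $D_q$ is the polydisc of radius $\rho^{1/q}$ about $1$. Hence $\phi=\sum_\alpha c_\alpha\prod_i(T_i-1)^{\alpha_i}$ with $|c_\alpha|\rho^{|\alpha|/q}\leq\|\phi\|$.

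Second, it shows that $(T-1)^j$ is divisible by $p^{\lfloor j/q\rfloor}$ in $\Z[T]/(T^q-1)$. Averaging over $\mu_q$ maps this ring linearly to $\Z$. So the average of $(T-1)^j$ has absolute value at most $\rho^{\lfloor j/q\rfloor}\leq\rho^{j/q-1}$. Now apply this to each variable in each term of $\phi$.
\end{proof}

The next lemma is a case of the result of Kedlaya and Liu on finite group invariants \cite[\S3.3]{KL}.

\begin{lemma}\label{lem:finite}
Let $(Y_n)$ be an \'etale affinoid tower with $Y_0=U$. If $(Y_n^{(k)})_n$ is perfectoid for some fixed $k$, then so is $(Y_n)$.
\end{lemma}

\begin{proof}
Let $\Gamma=\mu_{p^k}^d$, let $N=p^{kd}$ be its order, and put $\theta=|p|^{1/(pN)}$. Given $f\in\O^+(Y_m)$, extract roots repeatedly to find $g\in\O^+(Y_n^{(k)})$ with $g^{pN}\equiv f\bmod p$. For $\sigma\in\Gamma$ we have $(\sigma g-g)^{pN}\equiv\sigma f-f=0\bmod p$, so $\|\sigma g-g\|\leq\theta$. The function $h=\prod_\sigma\sigma g$ lies in $\O^+(Y_n)$ and satisfies $\|h-g^N\|\leq\theta$. Hence $\|h^p-f\|\leq\theta$.
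\end{proof}

For spaces $X$ and $Y$ over $U$ and an open $W\subseteq U\times U$, we write $(X\times Y)_W$ for the preimage of $W$ in the product $X\times Y$ over $K$.

\begin{proposition}\label{prop:descent}
Let $(X_n)$ and $(Y_n)$ be \'etale affinoid towers with $X_0=Y_0=U$, and let $W\subseteq U\times U$ be an affinoid open containing the diagonal. If the tower $((X_n\times Y_n)_W)_n$ is perfectoid, then so is $(Y_n)$.
\end{proposition}

\begin{proof}
\emph{Choice of constants.} The derivations $\partial/\partial t_i$ of $\O(U)$ are bounded and commute. So for small $\epsilon$, the Taylor series $a\mapsto\sum_\alpha\partial^\alpha(a)w^\alpha/\alpha!$ converges and defines a morphism $s\colon U\times\B^d(\epsilon)\to U$. After shrinking $\epsilon$ as in Lemma~\ref{lem:tube}, we have
\begin{equation}\label{eq:section}
s(u,0)=u,\qquad t(s(u,w))=t(u)+w,\qquad (s(u,w),u)\in W.
\end{equation}
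Define $\rho$ by $\rho^{d+2}=|p|^{1/p}$, and choose $k$ with $\rho^k\leq\epsilon$. If $|\eta-1|\leq\rho$, then $|\eta^p-1|\leq\rho|\eta-1|$ by the binomial formula. Consequently
\begin{equation}\label{eq:contract}
|\eta-1|\leq\rho\quad\Longrightarrow\quad|\eta^{p^k}-1|\leq\epsilon.
\end{equation}
Put $Y'_n=Y_n^{(k)}$. By Lemma~\ref{lem:finite}, it suffices to show that $(Y'_n)$ is perfectoid. We will check Definition~\ref{def:tower} with $\theta=\rho$.

\emph{The average.} Let $f\in\O^+(Y'_m)$. The tower $((X_n\times Y'_n)_W)_n$ is a finite \'etale base change of the given one, so it is perfectoid by Proposition~\ref{prop:purity}(1). For some $n\geq m$ we thus find
\[g\in\O^+\bigl((X_n\times Y'_n)_W\bigr)\quad\text{with}\quad g(x,y)^p\equiv f(y)\bmod p.\]
By Proposition~\ref{prop:purity}(2), there are $l\geq k$ and $e\in\O(X_n^{(l)})$ with $\|e\|\leq\rho^{-1}$ whose trace to $U^{(l)}$ is $1$. Put $q=p^{l-k}$ and define
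\[g_1(v,y)=\sum_{x}e(x)\,g(x,y),\qquad h(y)=q^{-d}\sum_{v}g_1(v,y).\]
In the first sum, $(v,y)$ is a point of $(U^{(l)}\times Y'_n)_W$, and $x$ runs through the points of $X_n^{(l)}$ above $v$. In the second, $v$ runs through the $q^d$ points of $U^{(l)}$ with the same image in $U^{(k)}$ as $y$; the pairs $(v,y)$ then lie over the diagonal, hence over $W$. Both sums are traces along finite \'etale maps. So $g_1$ is analytic and $h\in\O(Y'_n)$.

\emph{The estimate.} Fix $y\in Y'_n(K)$, and choose $c\in\O_K$ with $c^p=f(y)$. Wherever $g(x,y)$ is defined we have $(g(x,y)-c)^p\equiv0\bmod p$, that is, $|g(x,y)-c|\leq\rho^{d+2}$. Since $\sum_xe(x)=1$, it follows that
\begin{equation}\label{eq:close}
|g_1(v,y)-c|\leq\rho^{d+1}\quad\text{whenever $(v,y)$ lies over $W$.}
\end{equation}
Let $(u,z)\in U^{(l)}$ be one of the points $v$ in the sum defining $h(y)$. The full set of these points is $\{(u,z\zeta):\zeta\in\mu_q^d\}$. By \eqref{eq:section}, and by \eqref{eq:contract} with $\eta=\zeta_i^q$, the map $\zeta\mapsto(u,z\zeta)$ extends from $\mu_q^d$ to a morphism
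\[\iota\colon D_q\to U^{(l)},\qquad \iota(\zeta)=\Bigl(s\bigl(u,\,t(u)(\zeta^{p^l}-1)\bigr),\ z\zeta\Bigr),\]
and $(\iota(\zeta),y)$ lies over $W$ for all $\zeta\in D_q$. By \eqref{eq:close}, the analytic function $\phi(\zeta)=g_1(\iota(\zeta),y)-c$ has norm at most $\rho^{d+1}$ on $D_q$. Its average over $\mu_q^d$ is $h(y)-c$, so Lemma~\ref{lem:average} gives
\[|h(y)-c|\leq\rho.\]
Hence $|h(y)|\leq1$ and $|h(y)^p-f(y)|\leq\rho$. As $y$ was arbitrary, $h\in\O^+(Y'_n)$ and $\|h^p-f\|\leq\rho$.
\end{proof}

\section{The case of abeloid varieties}

In a group, translation turns a neighbourhood of the identity into a neighbourhood of the diagonal. This links the two preceding sections.

\begin{theorem}\label{thm:spread}
Assume that $\operatorname{char}K=0$. Let $\cdots\to A_1\to A_0$ be finite \'etale surjective homomorphisms of smooth commutative rigid groups. Suppose that the preimages $G_n$ of some affinoid open neighbourhood $G$ of $0\in A_0$ form a perfectoid tower. Then so do the preimages $U_n$ of every small affinoid open $U\subseteq A_0$. In particular, $(A_n)$ has a unique perfectoid tilde-limit.
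\end{theorem}

\begin{proof}
By Proposition~\ref{prop:purity}(1), we may replace $G$ by any rational neighbourhood of $0$ in it. By Lemma~\ref{lem:tube}, we may therefore assume that $U+G\subseteq U$. Let $W$ be the image of the open immersion
\[U\times G\to U\times U,\qquad (u,\gamma)\mapsto(u,u+\gamma).\]
It is affinoid and contains the diagonal.

Put $X_n=U_n^{(n)}$, with projection $\pi\colon X_n\to U_n$. The tower $(X_n)$ is perfectoid: an element of $\O^+(U_m^{(m)})$ becomes a $p$-th power modulo $p$ on $U_m^{(n)}$ for some $n\geq m$, and hence on $U_n^{(n)}$. The maps
\[X_n\times G_n\to(X_n\times U_n)_W,\qquad(x,\gamma)\mapsto(x,\pi(x)+\gamma)\]
form an isomorphism of towers, with inverse $(x,y)\mapsto(x,y-\pi(x))$. The left side is a product of perfectoid towers, so it is perfectoid by \eqref{eq:product}. Proposition~\ref{prop:descent} now shows that $(U_n)$ is perfectoid. The last assertion follows from Lemma~\ref{lem:glue}.
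\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\operatorname{char}K=0$, combine Proposition~\ref{prop:local} with Theorem~\ref{thm:spread}.

If $\operatorname{char}K=p$, the map $[p]$ is still finite and surjective (Lemma~\ref{lem:isogeny}). So for any affinoid open $U\subseteq A$, the spaces $U_n=[p^n]^{-1}(U)$ form an affinoid tower. Since $[p]^*$ kills the invariant forms, every $f\in\O^+(U_n)$ satisfies $d([p]^*f)=0$. By Lemma~\ref{lem:cartier}, $[p]^*f=g^p$ for some $g\in\O(U_{n+1})$, necessarily of norm at most $1$. The tower is thus perfectoid, and Lemma~\ref{lem:glue} applies.
\end{proof}

\section{An application}

Let $\operatorname{char}K=0$, let $A$ be an abeloid variety, and let $H\subseteq T_pA$ be a closed subgroup. Write $H_n$ for its image in $A[p^n]$. Multiplication by $p$ induces finite \'etale homomorphisms $A/H_{n+1}\to A/H_n$, and for $H=0$ we recover the tower of Theorem~\ref{thm:main}.

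The points of $A$ on which $[p]$ is topologically nilpotent form an open subgroup $\widehat A$. It is a $p$-divisible rigid group in the sense of \cite{Fargues}, with the same Tate module and Lie algebra as $A$; see \cite[\S4]{BCH}. Its dual Hodge--Tate map is a linear map $\alpha\colon\Lie A\to T_pA\otimes_{\Z_p}K(-1)$.

For abelian varieties, the following result is part of \cite[Theorem~1.4]{BCH}, where it is proved using uniformisation and canonical subgroups. The abeloid case is left open in \cite[Remark~1.6]{BCH}, while the necessity of the hypothesis is proved in that paper.

\begin{corollary}
If $\alpha^{-1}(H\otimes_{\Z_p}K(-1))=0$, then $(A/H_n)_n$ has a perfectoid tilde-limit.
\end{corollary}

\begin{proof}
The preimage of $\widehat A$ in $A/H_n$ is $\widehat A/H_n$. The case of $p$-divisible rigid groups in \cite[Theorem~1.4]{BCH} states that, under our hypothesis, $(\widehat A/H_n)_n$ is a perfectoid object of the pro-\'etale site of $\widehat A$. That is, it has an open cover by affinoid perfectoid objects. So for some $m$, the preimages of an affinoid open neighbourhood of $0\in A/H_m$ form a perfectoid tower. Apply Theorem~\ref{thm:spread} to $(A/H_n)_{n\geq m}$.
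\end{proof}

\appendix

\section{Multiplication by \texorpdfstring{$p$}{p} in characteristic \texorpdfstring{$p$}{p}}

The following fact is classical for abelian varieties. For abeloid varieties it can be read off from the uniformisation, so we include an independent proof.

\begin{lemma}\label{lem:isogeny}
On an abeloid variety $A$ over $K$, the map $[p]$ is finite and surjective.
\end{lemma}

\begin{proof}
Let $B$ be the identity component of the reduced kernel of $[p]$. It is a reduced group over an algebraically closed field, hence smooth, and so it is an abeloid variety. Suppose that $r=\dim B>0$, and fix a prime $\ell\neq p$. The \'etale cohomology group $H^{2r}(B,\F_\ell)$ is non-zero, because the trace map sends it onto $\F_\ell$ \cite[\S7.2]{Berkovich}. Let $i>0$ be minimal with $H^i(B,\F_\ell)\neq0$. By the K\"unneth formula \cite[\S7.7]{Berkovich},
\[H^i(B\times B,\F_\ell)=H^i(B,\F_\ell)\oplus H^i(B,\F_\ell).\]
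Restricting to the two axes shows that addition pulls a class $x$ back to $(x,x)$. Hence $[p]^*$ is multiplication by $p$ on $H^i(B,\F_\ell)$, and so is invertible. This is absurd, since $[p]$ is constant on $B$.

The kernel of $[p]$ is therefore finite. So $[p]$ is proper with finite fibres, and hence finite. Its image is a closed analytic subset of full dimension in the smooth connected space $A$, and thus equals $A$.
\end{proof}

\end{document}
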